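\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem*{tm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Ex}[lm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Kn}{\mathrm K(n)}
\newcommand{\CKn}{\mathrm{CK}(n)}
\newcommand{\rD}{\widetilde\Delta}
\newcommand{\la}[1]{{\langle #1\rangle}}

\title[Morava K-theory of orthogonal groups via the quadric]{Morava K-theory of orthogonal groups\\ via the action on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Geldhauser, Lavrenov, Petrov and Sechin which describes the algebraic Morava K-theory of a split special orthogonal group as a Hopf algebra. Both the ring structure and the co-multiplication are obtained from the action of the group on the class of a maximal linear subspace of the quadric. No topology is used.
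\end{abstract}

\maketitle

\section*{Introduction}

The $J$-invariant of a quadratic form, due to Vishik~\cite{Vi}, controls the Chow motive of its maximal orthogonal Grassmannian. Petrov and Semenov~\cite{PS} extended this invariant to an oriented cohomology theory $A^*$ by realizing it as a quotient of the Hopf algebra $A^*(G)$ of the split group. To use their construction one needs to know this Hopf algebra explicitly.

For the algebraic Morava K-theory $\Kn^*$ at the prime $2$ and $G=\SO_m$, Geldhauser, Lavrenov, Petrov and Sechin found the ring structure in~\cite{GLPS24} and the co-multiplication in~\cite{GLPS25}. The purpose of this article is to reprove their result, \cite[Theorem~3.1]{GLPS25}, in an elementary way. We write $\la t=2^n-1-t$ and $\rD(x)=\Delta(x)-x\otimes1-1\otimes x$, and $\nu_2$ is the $2$-adic valuation.

\begin{tm*}[see Theorem~\ref{main}]
Let $m,n\geq1$ and $s=\min\left(\lfloor\frac{m-1}2\rfloor,\,2^n-1\right)$. Over a field of characteristic $0$ one has
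$$
\Kn^*(\SO_m)\cong\F_2[v_n^{\pm1}][e_1,\ldots,e_s]/(e_i^2-e_{2i}),
$$
where $\deg e_i=i$, and $e_i=0$ for $i>s$. These generators satisfy
\begin{equation}\label{formula}
\rD(e_{\la{2k}})=\sum_{i=0}^{\nu_2(k)}v_n^{i+1}\,e_{\la{k/2^i}}\otimes e_{\la{k/2^i}}\prod_{j=0}^{i-1}\left(e_{\la{k/2^j}}\otimes1+1\otimes e_{\la{k/2^j}}\right)
\end{equation}
for $0<k<2^{n-1}$, and
\begin{equation}\label{formula-top}
\rD(e_{2^n-1})=v_n\,e_{2^n-1}\otimes e_{2^n-1}.
\end{equation}
For $m\geq3$ the element $e_1$ is the first Chern class of the generator of $\mathrm{Pic}(\SO_m)$.
\end{tm*}

We obtain at the same time the connective version, \cite[Theorem~3.13]{GLPS25}. The applications to motives given in~\cite{GLPS25} are not discussed here.

The original proof starts from the ring structure, which rests in~\cite{GLPS24} on a stabilization theorem and on Vishik's structural results about algebraic cobordism. It then embeds $\Kn^*(\SO_m)$ into the topological Morava K-theory, using the collapse of an Atiyah--Hirzebruch spectral sequence. Finally, it locates the algebraic part in Rao's computation of the $\mathrm P(n)$-homology of $\SO(2^{n+1}-1)$, dualizes, and descends to smaller groups.

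We use none of these results. Apart from general properties of algebraic cobordism and standard facts on $\SO_m$, our input is the Chow rings of the split quadric and of the split maximal orthogonal Grassmannian. The argument has two steps.

The first step is geometric. Let $Q$ be the split quadric, $h$ the hyperplane class, and $l$ the class of a maximal linear subspace. The pullback of $l$ along the action $\SO_m\times Q\to Q$ has the form $z(h)+u(h)\,l$, and the coefficients $z_i$ of $z(h)$ generate the ring. The group acts trivially on the cohomology of the ambient projective space, and this forces $v_nz_i=0$ for $i\geq2^n$ and expresses $u$ through $z$. The associativity of the action then gives
$$
\rD(z_k)=v_n\sum_{i+j=k+2^n-1}z_i\otimes z_j.
$$

The second step is a change of variables. The last formula says that the polynomial $1+v_n\sum_kz_{\la k}t^k$ is group-like modulo $t^{2^n-1}$. We define $e_i$ by factoring it as $\prod_k(1+v_ne_{\la k}t^k)$. Formula~\eqref{formula} turns out to be the rule for carrying in binary addition.

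Several ingredients have been used before. The co-action on the quadric was computed for the Chow theory in~\cite[Lemma~7.2]{PS}, and it was used for the Morava K-theory in~\cite{GLPS24} to study generic quadrics. The classes $z_i$ lift the generators of~\cite{Vi} and~\cite[\S86]{EKM}. Petrov, Wohlschlager and Zolotarev~\cite[Section~4]{PWZ} construct slightly different lifts to the cobordism of the Grassmannian. They compute the Chern classes of the tautological bundle by the pushforward that we use in~\eqref{push}, and Proposition~\ref{key}\,(1) is a variant of their formula. The degree argument of Lemma~\ref{rigid} and its application to $e_1$ are taken from~\cite{GLPS24,GLPS25}. The factorization is the classical passage to big Witt coordinates. What we add is the derivation of the co-multiplication from the same pushforward, and the observation that the generators of~\cite{GLPS25} can be chosen as Witt coordinates of a group-like element.

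\section{Morava K-theory and orthogonal Grassmannians}

\subsection{Morava K-theory}\label{prelim}

All varieties are smooth and quasi-projective over a field of characteristic $0$. Fix $n\geq1$ and put
$$
N=2^n-1,\qquad v=v_n,\qquad\Lambda=\F_2[v],\qquad\deg v=-N.
$$
We work with the connective theory $A=\CKn^*=\Omega^*\otimes_{\mathbb L}\Lambda$. Then $A[v^{-1}]=\Kn^*$, and $A/v=\Ch$ is the Chow theory modulo $2$ by~\cite[Theorem~1.2.19]{LM}. Tensor products are taken over $\Lambda$.

The formal group law $F$ of $A$ is the reduction modulo $2$ of the $2$-typical law with the logarithm $t+\frac v2t^{2^n}+\ldots$ obtained by setting $v_i=0$ for $i\neq n$. It satisfies
\begin{equation}\label{fgl}
F(t,t)=vt^{N+1},\qquad F(x,y)\equiv x+y+v\,x^{2^{n-1}}y^{2^{n-1}}\mod(x^{N+1},y^{N+1}).
\end{equation}
For the first identity see~\cite[A2.2.3--A2.2.4]{Rav}. The second is read off from the logarithm, since the terms divisible by $v^2$ have total degree at least $2N+1$ in $x,y$.

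We use the axioms of an oriented theory~\cite[Definition~1.1.2]{LM} and the following standard facts.
\begin{enumerate}
\item[(a)] $A^i(Y)=0$ for $i>\dim Y$. Hence homogeneous elements of positive degree are nilpotent, no non-zero element is divisible by all powers of $v$, and the graded Nakayama lemma applies to $A(Y)$.
\item[(b)] The restriction to an open subvariety is surjective. If $Y'$ is the complement of the zero section in a line bundle $L$ over $Y$, then $A(Y')=A(Y)/(c_1(L))$. The pullback to a $\mathbb G_a$-torsor is an isomorphism. These follow from localization~\cite[Theorem~1.2.8]{LM} and homotopy invariance.
\item[(c)] The class of a smooth divisor $D$ is $c_1(\mathcal O(D))$, see~\cite[Proposition~5.1.11]{LM}.
\item[(d)] Let $E$ be a vector bundle of rank $r$ on $Y$. On the bundle $\PP(E)$ of lines in $E$ the class $h=c_1(\mathcal O(1))$ satisfies $\sum_ic_i(E^\vee)h^{r-i}=0$ (recall that $2=0$ in $\Lambda$). The cohomology of the bundle of complete flags in $E$ is
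$$
A(Y)[x_1,\ldots,x_r]/\big(\sigma_i(x)-c_i(E^\vee)\big),
$$
where $\sigma_i$ are the elementary symmetric polynomials, and $x_i=c_1(L_i^\vee)$ for the successive quotients $L_i$ of the flag~\cite[Theorem~2.6]{HK}.
\item[(e)] The motive of a projective cellular variety $X$ is a sum of Tate motives~\cite[Corollary~2.9]{VY}. Hence $A(X\times Y)=A(X)\otimes A(Y)$ for all $Y$, and homogeneous lifts of a basis of $\Ch(X)$ form a $\Lambda$-basis of $A(X)$.
\end{enumerate}

\subsection{The quadric and the Grassmannian}\label{grass}

Let $V$ be a split quadratic space of dimension $2d+1$, $d\geq1$, and $G=\SO(V)$. Fix a totally isotropic subspace $W\subset V$ of dimension $d$. Let $Q\subset\PP(V)$ be the quadric, and $l=[\PP(W)]\in A^d(Q)$. We write $h$ for $c_1(\mathcal O(1))$ on $\PP(V)$ and on its subvarieties. By~\cite[\S68]{EKM} and~(e), the elements $h^i$ and $h^il$, $0\leq i<d$, form a basis of $A(Q)$.

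Let $X$ be the variety of totally isotropic $d$-dimensional subspaces of $V$, and $E$ its tautological bundle. Decompose the class of $\PP(E)\subset X\times Q$ as
\begin{equation}\label{def-z}
[\PP(E)]=z(h)+u(h)\,l,\qquad z(h)=\sum_{i=1}^dz_i\,h^{d-i},
\end{equation}
where $z_i\in A^i(X)$, and $u\in A(X)[h]$ has degree less than $d$ in $h$. Put $z_i=0$ for $i>d$. The following description of the Chow ring is~\cite[(86.4), Theorem~86.12, Proposition~86.16]{EKM} reduced modulo $2$; see also~\cite{Vi}.

\begin{prop}\label{chow}
In $\Ch(X)$ one has $u=1$ and $z_i^2=z_{2i}$. The monomials $z_S=\prod_{i\in S}z_i$ for $S\subseteq\{1,\ldots,d\}$ form a basis of $\Ch(X)$.
\end{prop}

By~(e), the $z_S$ also form a $\Lambda$-basis of $A(X)$.

\subsection{From the Grassmannian to the group}

Define $\pi\colon G\to X$ by $\pi(g)=g^{-1}W$. The next lemma is well known; for Chow rings the argument goes back to Grothendieck.

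\begin{lm}\label{quotient}
The map $\pi^*\colon A(X)\to A(G)$ is surjective, and its kernel is generated by $c_1(E^\vee),\ldots,c_d(E^\vee)$. One has $A(G\times Y)=A(G)\otimes A(Y)$ for all $Y$, so that $A(G)$ is a Hopf algebra. The restriction $A(\SO_{2d+2})\to A(\SO_{2d+1})$ is an isomorphism of Hopf algebras.
\end{lm}

\begin{proof}
The stabilizer $B$ of a complete flag in $W$ is a Borel subgroup. Let $U$ be its unipotent radical, and factor $\pi$ as
$$
G\to U\backslash G\to B\backslash G\to X.
$$
The last map is the bundle of complete flags in $E$. The middle one is the fibre product of the complements of the zero sections in $L_1^\vee,\ldots,L_d^\vee$. The first one is a composition of $\mathbb G_a$-torsors. By~(b) and~(d), the ring $A(G\times Y)$ is obtained from the ring of the flag bundle over $X\times Y$ by setting all $x_i=0$. Thus it equals $A(X\times Y)/(c_i(E^\vee))$. Together with~(e) this gives the first two claims.

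Let $V'\supset V$ be a split space of dimension $2d+2$. The same argument applies to $\SO(V')$, a connected component $X'$ of its maximal orthogonal Grassmannian, and the tautological bundle $E'$ of rank $d+1$. Intersection with $V$ is a $G$-equivariant isomorphism $X'\cong X$, see~\cite[\S85]{EKM}. Under it $E'/E\cong V'/V$ is a trivial line bundle. Hence $E'^\vee$ and $E^\vee$ have the same Chern classes, and the last claim follows.
\end{proof}

\section{The co-action on the quadric}

Put $H=A(G)$. We keep the notation $z_i$ and $u$ for the images of these elements under $\pi^*$.

\begin{prop}\label{key}\
\begin{enumerate}
\item $H=A(X)/(vz_i\mid i>N)$.
\item In $H$ one has $z_i^2=0$ for $2i>d$.
\item For $k\geq1$ one has $\rD(z_k)=v\sum_{i+j=k+N}z_i\otimes z_j$, where $i,j\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha\colon G\times\PP(V)\to\PP(V)$ and $\alpha_Q\colon G\times Q\to Q$ be the actions. These maps are smooth, and they pull $h$ back to $h$ because $\mathcal O(1)$ is equivariant. The map $\pi$ is smooth as well. The pre-image of $\PP(E)$ under $\pi\times\mathrm{id}$ is $\{(g,x)\mid gx\in\PP(W)\}$, which is also the pre-image of $\PP(W)$ under the action. Hence
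\begin{equation}\label{coaction}
\alpha_Q^*(l)=z(h)+u(h)\,l\quad\text{in }H\otimes A(Q).
\end{equation}
For the same reason, the class $p$ of $\PP(E)$ in $A(X\times\PP(V))=A(X)[h]/(h^{2d+1})$ pulls back to $\alpha^*[\PP(W)]=h^{d+1}$ on $G\times\PP(V)$.

(1) The pushforward from $Q$ to $\PP(V)$ sends $l$ to $h^{d+1}$. By~(c) and~\eqref{fgl} it sends $1$ to $c_1(\mathcal O(2))=vh^{N+1}$. Pushing~\eqref{def-z} forward, we get $p=vh^{N+1}z(h)+h^{d+1}u(h)$, that is,
\begin{equation}\label{push}
p=\sum_{i>N}vz_i\,h^{d+1+N-i}+h^{d+1}w(h),\qquad w(h)=u(h)+\sum_{i\leq N}vz_i\,h^{N-i}.
\end{equation}
Over $H$ this expression equals $h^{d+1}$ modulo $h^{2d+1}$. Comparing the coefficients we find that $vz_i=0$ in $H$ for $i>N$, and that
\begin{equation}\label{u}
u(h)=1+\sum_{i\leq N}vz_i\,h^{N-i}\quad\text{in }H[h]/(h^d).
\end{equation}

Conversely, let $J=(vz_i\mid i>N)\subset A(X)$. Modulo $J$ we have $p=h^{d+1}w(h)$. The element $w(0)$ has degree $0$ and is congruent to $1$ modulo $v$, so it is a unit by~(a). Thus $w(h)$ is a unit. By~(d) and the projection formula, $p$ is annihilated by $\sum_ic_i(E^\vee)h^{d-i}$. Therefore
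$$
\sum_{i=1}^dc_i(E^\vee)\,h^{2d+1-i}=0\quad\text{in }(A(X)/J)[h]/(h^{2d+1}).
$$
So $c_i(E^\vee)\in J$ for all $i\geq1$, and Lemma~\ref{quotient} gives~(1).

(2) Choose a totally isotropic $d$-dimensional subspace $W^-$ with $W\cap W^-=0$. Then $l$ restricts to $0$ in $A(\PP(W^-))=\Lambda[h]/(h^d)$. By~\eqref{coaction}, the pullback of $l$ along $\alpha_Q|_{G\times\PP(W^-)}$ is $z(h)$. Since $2d>\dim Q$, we have $l^2=0$. Hence $\sum_iz_i^2h^{2d-2i}=0$ in $H[h]/(h^d)$, which is~(2).

(3) Pull $l$ back along the map $G\times G\times\PP(W^-)\to Q$ given by $(g_1g_2)x=g_1(g_2x)$. By~\eqref{coaction} the two ways of writing this map give
$$
\Delta(z(h))=z(h)\otimes1+u(h)\otimes z(h)\quad\text{in }(H\otimes H)[h]/(h^d).
$$
For $k\leq d$, substitute~\eqref{u} and take the coefficient of $h^{d-k}$. This is~(3), because the terms with $i>N$ vanish by~(1). For $k>d$ both sides of~(3) are zero: in each term either $i>N$ or $j\geq k>d$.
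\end{proof}

\begin{cl}\label{free}
One has $H/v=\Ch(X)$, and the primitive elements of $H/v$ are the linear combinations of $z_1,\ldots,z_d$. If $d\leq N$, then $H=A(X)$ is a free $\Lambda$-module of rank $2^d$.
\end{cl}

\begin{proof}
Modulo $v$ the $z_i$ are primitive, so $\Delta(z_S)=\sum_{T\subseteq S}z_T\otimes z_{S\setminus T}$. Different pairs $(S,T)$ give different basis elements of $H/v\otimes H/v$. Hence a primitive element involves only the $z_S$ with $|S|=1$. The other claims are immediate from Proposition~\ref{key}\,(1).
\end{proof}

\section{The Hopf algebra structure}

\subsection{Statement of results}

For $m\geq3$ the group $\mathrm{Pic}(\SO_m)$ has order $2$. It is generated by the line bundle $\mathcal L$ associated with the $\mu_2$-torsor $\mathrm{Spin}_m\to\SO_m$.

\begin{tm}\label{main}
Let $m,n\geq1$ and $d=\lfloor\frac{m-1}2\rfloor$. There are elements $e_i\in\CKn^i(\SO_m)$, $i\geq1$, with $e_i=0$ for $i>d$, such that the following holds.
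\begin{enumerate}
\item $\CKn^*(\SO_m)=\Lambda[e_1,\ldots,e_d]/(e_i^2-e_{2i}\text{ for all }i,\ ve_i\text{ for }i>N)$.
\item Formulas~\eqref{formula} and~\eqref{formula-top} hold, and $e_i$ is primitive if $i$ is even or $i>N$.
\item If $m\geq3$, then $e_1=c_1(\mathcal L)$.
\end{enumerate}
\end{tm}

Inverting $v$ kills the $e_i$ with $i>N$ and gives the theorem of the Introduction.

For $m\leq2$ the group is trivial or $\mathbb G_m$, and its cohomology is $\Lambda$. The bundle $\mathcal L$ is compatible with the standard embeddings of orthogonal groups. So by Lemma~\ref{quotient} we may assume that $m=2d+1\geq3$, and we keep the notation $G$, $H$, $z_i$ from above.

\subsection{Addition with carries}

Let $R$ be a commutative $\F_2$-algebra. Every unit of $R[t]/(t^N)$ can be written uniquely as $\prod_{k=0}^{N-1}(1+a_kt^k)$ with $a_k\in R$, as one sees by solving for $a_0,a_1,\ldots$ in turn. We need to know how such products multiply.

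\begin{lm}\label{carry}
Let $a_k,b_k\in R$ for $0<k<N$, and assume that $a_k^2=b_k^2=0$ whenever $2k<N$. Define $\kappa_k$ for $0<k<N$ by
$$
\kappa_k=0\ \text{ for odd }k,\qquad\kappa_{2k}=a_kb_k+(a_k+b_k)\kappa_k.
$$
Then $\kappa_k^2=0$ for all $k$, and
$$
\prod_{0<k<N}(1+a_kt^k)(1+b_kt^k)=\prod_{0<k<N}\big(1+(a_k+b_k+\kappa_k)t^k\big)\quad\text{in }R[t]/(t^N).
$$
\end{lm}

\begin{proof}
The first claim is clear from the definition. Put $\kappa_k=0$ for $k\geq N$. For each $0<k<N$ we have
$$
(1+a_kt^k)(1+b_kt^k)(1+\kappa_kt^k)=\big(1+(a_k+b_k+\kappa_k)t^k\big)(1+\kappa_{2k}t^{2k}).
$$
This is trivial if $2k\geq N$. Otherwise $a_k$, $b_k$, $\kappa_k$ have square zero, and the coefficients of $t^k$, $t^{2k}$, $t^{3k}$ on both sides are their elementary symmetric functions. Now multiply over all $k$, and cancel the unit $\prod_k(1+\kappa_kt^k)=\prod_k(1+\kappa_{2k}t^{2k})$.
\end{proof}

\subsection{The case $d\leq N$}\label{small}

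Here $H$ and $H\otimes H$ are free over $\Lambda$ by Corollary~\ref{free}. The following lemma lifts identities from $H/v$ to $H$.

\begin{lm}\label{rigid}
Assume that $d\leq N$. Let $x\in vH$ be homogeneous of positive degree, and suppose that $\rD(x)$ lies in the ideal $(vx\otimes1,\,1\otimes vx)$. Then $x=0$.
\end{lm}

\begin{proof}
Otherwise $x=v^ay$ with $a\geq1$ and a homogeneous $y\notin vH$. Then $v^a\rD(y)$ is divisible by $v^{a+1}$, so $y$ is primitive modulo $v$. But $\deg y>N\geq d$, which contradicts Corollary~\ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d\leq N$]
{\it Step 1: the generators.} We define $e_1,\ldots,e_N$ by the equation
$$
\gamma(t):=1+v\sum_{k=0}^{N-1}z_{\la k}t^k=\prod_{k=0}^{N-1}\big(1+ve_{\la k}t^k\big)\quad\text{in }H[t]/(t^N).
$$
Since $z_N^2=0$ by Proposition~\ref{key}\,(2), the element $1+vz_N$ is its own inverse. So the equation amounts to $e_N=z_N$ and the recursion
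$$
e_{\la k}=(1+vz_N)\,z_{\la k}+\sum v^{r-1}e_{\la{k_1}}\cdots e_{\la{k_r}},\qquad0<k<N,
$$
where the sum runs over the partitions $k=k_1+\ldots+k_r$ into $r\geq2$ distinct positive parts. By induction, $e_i$ is homogeneous of degree $i$, is congruent to $z_i$ modulo $v$, and lies in the ideal $(z_j\mid j\geq i)$. In particular $e_i=0$ for $i>d$. By Proposition~\ref{key}\,(2),
\begin{equation}\label{squares}
e_i^2=0\quad\text{for }2i>d.
\end{equation}

{\it Step 2: the co-multiplication.} As $\la i+\la j=\la{i+j}+N$, Proposition~\ref{key}\,(3) says that
$$
\Delta(\gamma(t))=\gamma(t)\otimes\gamma(t).
$$
The constant terms give~\eqref{formula-top}. Put $a_k=ve_{\la k}\otimes1$ and $b_k=1\otimes ve_{\la k}$. If $2k<N$, then $2\la k>N\geq d$, and so $a_k^2=b_k^2=0$ by~\eqref{squares}. Lemma~\ref{carry} and the uniqueness of the factorization give $v\Delta(e_{\la k})=a_k+b_k+\kappa_k$, that is,
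\begin{equation}\label{kappa}
v\,\rD(e_{\la k})=\kappa_k,\qquad0<k<N.
\end{equation}
For odd $k$ this says that the $e_i$ with even $i$ are primitive. Unwinding the recursion for $\kappa_{2k}$ we get
$$
\kappa_{2k}=\sum_{i=0}^{\nu_2(k)}a_{k/2^i}\,b_{k/2^i}\prod_{j=0}^{i-1}\big(a_{k/2^j}+b_{k/2^j}\big),
$$
and division by $v$ yields~\eqref{formula}.

{\it Step 3: the relations.} Let $2i\leq d$. Since $\kappa_k^2=0$, formula~\eqref{kappa} gives $\rD(e_i^2)=\rD(e_i)^2=0$. Hence $e_i^2-e_{2i}$ is primitive. It lies in $vH$ by Proposition~\ref{chow}, so it is zero by Lemma~\ref{rigid}. Together with~\eqref{squares} this gives a homomorphism
$$
\Lambda[e_1,\ldots,e_d]/(e_i^2-e_{2i})\to H.
$$
The source is spanned by the square-free monomials $e_S$. Their images form a basis of $H=A(X)$ by~(e), because $e_S\equiv z_S$ modulo $v$. This proves~(1).

{\it Step 4: the Chern class.} Put $\xi=c_1(\mathcal L)$ and $q=2^{n-1}$. Both $\xi$ and $e_1$ reduce to the only non-zero element of $\Ch^1(G)$, so $x=\xi-e_1\in vH$. Since $\mathcal L^{\otimes2}$ is trivial, \eqref{fgl} gives $v\xi^{N+1}=0$, whence $\xi^{N+1}=0$. The spin cover is a central extension, so the pullback of $\mathcal L$ along the multiplication of $G$ is $\mathcal L\boxtimes\mathcal L$. Thus $\rD(\xi)=v\,\xi^q\otimes\xi^q$ by~\eqref{fgl}. On the other hand,
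$$
\rD(e_1)=v\,e_q\otimes e_q=v\,e_1^q\otimes e_1^q,
$$
by~\eqref{formula-top} if $n=1$, and by~\eqref{formula} with the odd number $k=q-1$ if $n>1$. Therefore $\rD(x)\in(vx\otimes1,\,1\otimes vx)$, and $x=0$ by Lemma~\ref{rigid}.
\end{proof}

\begin{Ex}
For $n=2$ and $G=\SO_7$ the recursion gives $e_3=z_3$, $e_2=(1+vz_3)z_2$ and $e_1=(1+vz_3)z_1$. The formula $\rD(z_1)=v(z_1\otimes z_3+z_2\otimes z_2+z_3\otimes z_1)$ becomes $\rD(e_1)=v\,e_2\otimes e_2$.
\end{Ex}

\subsection{The case $d>N$}

Let $G_0=\SO_{2N+1}\subset G$ and $H_0=A(G_0)$. Theorem~\ref{main} is already proven for $G_0$. Let $\rho\colon H\to H_0$ be the restriction, which is a morphism of Hopf algebras. Put $I=(z_i\mid i>N)\subset H$, so that $vI=0$ by Proposition~\ref{key}\,(1).

\begin{lm}\label{stable}
The map $\rho$ is surjective with kernel $I$, and $I\cap vH=0$. The maps $\rho$ and $\rho\otimes\rho$ are bijective in degrees at most $N$.
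\end{lm}

\begin{proof}
The group $M=\mathrm{GL}_{d-N}\times G_0$ is a Levi subgroup of $G$. Let $U^\pm$ be the unipotent radicals of two opposite parabolic subgroups with Levi subgroup $M$. The big cell $U^-\times M\times U^+$ is open in $G$ and retracts onto $G_0$. Hence $\rho$ is surjective by~(b).

As $H_0$ is free and $vI=0$, we have $\rho(I)=0$. The module $H/I$ is spanned by the $2^N$ monomials $z_S$ with $S\subseteq\{1,\ldots,N\}$, and it surjects onto the free module $H_0$ of rank $2^N$. So $H/I\cong H_0$. If $vx\in I$, then $\rho(x)=0$ since $H_0$ is free, and thus $vx\in vI=0$.

Finally, the kernels of $\rho$ and $\rho\otimes\rho$ are annihilated by $v$. They are therefore spanned over $\F_2$ by monomials in the $z_i$ (respectively, tensor products of such monomials) which contain a factor $z_i$ with $i>N$. All of these have degree greater than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d>N$]
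For $i\leq N$ let $e_i\in H$ be the unique pre-image of degree $i$ of $e_i\in H_0$. For $i>N$ put $e_i=z_i$. The formulas for $\rD(e_i)$ with $i\leq N$ and the equality $e_1=c_1(\mathcal L)$ are identities of degree at most $N$. They lift from $H_0$ by Lemma~\ref{stable}. For $k>N$ each term in Proposition~\ref{key}\,(3) has $i>N$ or $j>N$, and so vanishes. This proves~(2) and~(3).

For $i\leq N$ the element $e_i$ is primitive and non-zero modulo $v$. Hence $e_i\equiv z_i$ modulo $v$ by Corollary~\ref{free}, and $e_i^2-e_{2i}\in I\cap vH=0$ for all $i$. So the ring in~(1) maps to $H$, and this map is surjective by Nakayama's lemma. That ring is spanned by the $\Lambda$-multiples of the $e_S$ with $S\subseteq\{1,\ldots,N\}$ and by the $\F_2$-multiples of the other $e_S$. Suppose that such a combination vanishes in $H$. Applying $\rho$ shows that the coefficients of the first kind are zero. Reducing modulo $v$ then shows that the remaining ones are zero. This proves~(1).
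\end{proof}

\end{document}
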